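\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathscr{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\bd}{\partial}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\cell}{\operatorname{cell}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\rlp}{\operatorname{rlp}}
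\newcommand{\pp}{\mathbin{\widehat{\times}}}

\title{A short proof of the synthetic Quillen model structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Ebel and Kapulkin that every Q-structure carries a model structure.
The 2-out-of-3 property is reduced to the cancellation of trivial fibrations, and homotopies are never concatenated.
As a result, three of the axioms on the interval can be dropped, including the one that is hardest to check for locales.
\end{abstract}

\section*{Introduction}

Quillen's model structure on the category $\Top$ of topological spaces \cite[\S II.3]{Qui} is usually constructed with the help of homotopy groups, as in \cite[\S2.4]{Hov} and \cite{Hir}.
Ebel and Kapulkin \cite{EK} define the weak equivalences instead by a lifting property up to relative homotopy.
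They show that the model structure then exists for every \emph{Q-structure}, a notion that covers topological spaces, pseudotopological spaces, and locales.

With this definition, the difficulty lies in the 2-out-of-3 property.
The proof in \cite{EK} builds a 2-category of homotopies and uses adjoint equivalences to show that homotopy equivalences are weak equivalences.
It then extends the lifting property to all cofibrations by induction on cells, and concludes by cofibrant replacement and the Yoneda lemma.
The shortest earlier route that we know is through Isaev's existence criterion \cite[Theorem 4.2, Propositions 4.3 and 4.4]{Isa}, which concerns the same kind of weak equivalence.
Its proof transports a lifting problem along a chain of homotopies and transports the solution back \cite[Lemma 3.4]{Isa}.
It also needs transitivity of relative homotopy in order to compose weak equivalences \cite[Lemma 4.1]{Isa}.

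Our aim is to prove the theorem of Ebel and Kapulkin (Theorem~\ref{main}) with none of these steps.
We check by hand only the cases of 2-out-of-3 in which one factor is a trivial fibration (Lemma~\ref{cancel}).
There are four implications, and each takes one lift.
Since both endpoint maps $Y^I\to Y$ are trivial fibrations, it follows at once that being a weak equivalence is invariant under homotopy.
The full 2-out-of-3 property can then be read off from the mapping path space in three lines (Proposition~\ref{23}).

The ingredients are familiar, and what we contribute is this reduction.
Lemma~\ref{factor} is Brown's factorization lemma \cite{Bro}, and Lemma~\ref{tcof} is a form of Quillen's deformation retract argument.
Lemma~\ref{tfib} is the standard argument of \cite[Proposition 3.1]{Isa} and \cite[Theorem 3.5]{EK}.
Steps (b) and (d) of Lemma~\ref{cancel} have counterparts in \cite[Lemma 4.1 and Proposition 4.3]{Isa}.
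Lafont, M\'etayer, and Worytkiewicz \cite[\S4.5]{LMW} characterize weak equivalences of strict $\omega$-categories through the mapping path space, and use this for the last case of 2-out-of-3.
Vogt \cite{Vog} uses the same characterization, together with the homotopy of Lemma~\ref{factor}, in a category already known to be a model category.

We recall the definitions and state the theorem in Section~\ref{sec:q}, set up path spaces in Section~\ref{sec:path}, and give the proof in Section~\ref{sec:model}.
The remainder is not needed for that proof.
It recovers two further results of \cite{EK}: the description of weak equivalences by homotopy groups (Theorem~\ref{groups}) and, in Section~\ref{sec:loc}, the model structure on locales.

\section{Q-structures and their classes of maps}\label{sec:q}

In this section, we recall the setting of \cite{EK} and state the theorem.

Let $I=[0,1]$, and let $\Box$ be the full subcategory of $\Top$ on the cubes $I^n$ and their boundaries $\bd I^n$ for $n\geq0$.
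In particular, it contains $*=I^0$ and $\varnothing=\bd I^0$.
Put
\[
\cI=\{i_n\colon \bd I^n\hookrightarrow I^n\}_{n\geq0},
\qquad
\cJ=\{j_n\colon I^n\times\{0\}\hookrightarrow I^{n+1}\}_{n\geq0}.
\]
For a set of maps $\cK$, we write $\cell(\cK)$ for the transfinite composites of pushouts of coproducts of maps in $\cK$, and $\cof(\cK)$ for their retracts.
We write $\rlp(\cK)$ for the maps with the right lifting property against $\cK$.
The \emph{pushout-product} of $k\colon A\to B$ and $l\colon C\to D$ is the map
\[
k\pp l\colon (A\times D)\amalg_{A\times C}(B\times C)\to B\times D.
\]

\begin{definition}[{\cite[Definitions 1.1 and 2.2]{EK}}]
A \emph{Q-structure} is a bicomplete category $\C$ with a faithful functor $\iota\colon\Box\to\C$, suppressed from the notation, such that the following hold in $\C$.
\begin{enumerate}
\item[(Q1)] The four axioms of a \emph{category with intervals}:
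  \begin{enumerate}
  \item[(S1)] $\varnothing$ is initial and $*$ is terminal;
  \item[(S2)] $I^2\cong I\times I$;
  \item[(S3)] some pushout $I\amalg_* I\cong I$ in $\Box$, which joins two intervals end to start and preserves the outer endpoints, is preserved by $\iota$ and then by every $X\times-$;
  \item[(S4)] $\varnothing\times X\cong\varnothing$ for every $X$.
  \end{enumerate}
\item[(Q2)] For every $X$, the two points of $\bd I$ exhibit $X\times\bd I$ as $X\amalg X$.
\item[(Q3)] $\cI\pp\cI\subseteq\cof(\cI)$ and $\cI\pp\cJ\subseteq\cof(\cJ)$.
\item[(Q4)] The maps $j_n$ and $\varnothing\to\bd I^n$ belong to $\cof(\cI)$.
\item[(Q5)] The objects $\bd I^n$ and $I^n$ are exponentiable.
\item[(Q6)] Each $\bd I^n$ is small relative to $\cell(\cI)$, and each $I^n$ is small relative to $\cell(\cJ)$.
\end{enumerate}
\end{definition}

The maps in $\cof(\cI)$ and $\rlp(\cJ)$ are called \emph{cofibrations} and \emph{fibrations}.
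Those in $\cof(\cJ)$ and $\rlp(\cI)$ are called \emph{trivial cofibrations} and \emph{trivial fibrations}.

A \emph{homotopy} $f\sim g$ between maps $B\to Y$ is a map $B\times I\to Y$ that restricts to $f$ at $0$ and to $g$ at $1$.
It is \emph{relative to} $i\colon A\to B$ if its restriction to $A\times I$ factors through the projection to $A$.
We write $(u,v)\colon i\to f$ for a commutative square
\[
\begin{tikzcd}
A \ar[r,"u"] \ar[d,"i"'] & X \ar[d,"f"]\\
B \ar[r,"v"'] & Y.
\end{tikzcd}
\]

\begin{definition}[{\cite[Definition 2.5]{EK}}]
A \emph{weak lift} of this square is a pair $(h,H)$, where $h\colon B\to X$ satisfies $hi=u$ and $H$ is a homotopy $fh\sim v$ relative to $i$.
The map $f$ is a \emph{weak equivalence} if every square $i\to f$ with $i\in\cI$ has a weak lift.
We write $\cW$ for the class of weak equivalences.
\end{definition}

\begin{theorem}[{\cite[Theorem 2.6]{EK}}]\label{main}
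In every Q-structure, the cofibrations, fibrations, and weak equivalences form a model structure.
This remains true if \textup{(S2)}, \textup{(S3)}, and \textup{(S4)} are omitted.
\end{theorem}

The proof, completed in Section~\ref{sec:model}, quotes two general facts.
The first is the small object argument \cite[Theorem 2.1.14 and Corollary 2.1.15]{Hov}: by (Q6), the pairs $(\cof(\cI),\rlp(\cI))$ and $(\cof(\cJ),\rlp(\cJ))$ are functorial weak factorization systems.
The second is the retract argument \cite[Lemma 1.1.9]{Hov}: if $f=pj$ has the left lifting property against $p$, then $f$ is a retract of $j$.
Note that by (Q4), trivial fibrations are fibrations and trivial cofibrations are cofibrations.

\section{Path spaces}\label{sec:path}

In this section, we translate the axioms into statements about path spaces.
From now on, $\C$ satisfies (S1) and (Q2)--(Q6).

The path space $X^I$ has natural endpoint maps $d_0,d_1\colon X^I\to X$ and a natural constant path map $c\colon X\to X^I$.
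By transposition, we regard a homotopy $f\sim g$ as a map $H\colon B\to Y^I$ with $d_0H=f$ and $d_1H=g$.
It is relative to $i$ exactly when $Hi=cfi$.

The \emph{mapping path space} of $f\colon X\to Y$ is the pullback $N_f=X\times_Y Y^I$ of $f$ and $d_0$.
Thus a map $B\to N_f$ is a pair $(h,H)$, where $h\colon B\to X$ and $H$ is a homotopy starting at $fh$.

\begin{lemma}\label{paths}
Let $f\colon X\to Y$ be a map.
\begin{enumerate}
\item[(1)] The maps $X\to *$ and $(d_0,d_1)\colon X^I\to X\times X$ are fibrations.
\item[(2)] If $f$ is a fibration, then $(d_0,f^I)\colon X^I\to N_f$ is a trivial fibration.
\item[(3)] If $f$ is a trivial fibration, then so is $((d_0,d_1),f^I)\colon X^I\to(X\times X)\times_{Y\times Y}Y^I$.
\item[(4)] The maps $d_0,d_1\colon X^I\to X$ are trivial fibrations.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $j_n$ has a retraction in $\Box$, so $X\to*$ is a fibration.
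By (Q2), we have $X^{\bd I}=X\times X$, and $(d_0,d_1)$ is restriction along $i_1$.
The remaining lifting problems in (1), (2), and (3) therefore transpose, respectively, to lifting problems of
\[
j_n\pp i_1 \text{ against } X\to *,\qquad
i_n\pp j_0 \text{ against } f,\qquad
i_n\pp i_1 \text{ against } f.
\]
These have solutions by (Q3) and the symmetry of $\pp$.
Applying (2) to $X\to*$ gives (4) for $d_0$.
The reflection of $I$ induces an automorphism of $X^I$ exchanging $d_0$ and $d_1$, which gives (4) for $d_1$.
\end{proof}

Define $s_f\colon X\to N_f$, $r_f\colon N_f\to X$, and $p_f\colon N_f\to Y$ by
\[
s_f=(\id_X,cf),\qquad r_f(h,H)=h,\qquad p_f(h,H)=d_1H.
\]
Then $r_fs_f=\id_X$ and $p_fs_f=f$.
In this notation, a weak lift of $(u,v)\colon i\to f$ is the same thing as a map
\begin{equation}\label{weak}
l\colon B\to N_f\quad\text{with}\quad li=s_fu\quad\text{and}\quad p_fl=v.
\end{equation}

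\begin{lemma}\label{factor}
For every $f\colon X\to Y$, the map $r_f$ is a trivial fibration, the map $p_f$ is a fibration, and $fr_f\sim p_f$.
\end{lemma}

\begin{proof}
The map $r_f$ is a pullback of $d_0\colon Y^I\to Y$.
The map $p_f$ is the composite of $(r_f,p_f)\colon N_f\to X\times Y$, a pullback of $(d_0,d_1)\colon Y^I\to Y\times Y$, with the projection $X\times Y\to Y$, a pullback of $X\to *$.
So the first two claims follow from Lemma~\ref{paths}.
The homotopy is the projection $N_f\to Y^I$.
\end{proof}

\section{The model structure}\label{sec:model}

In this section, we prove Theorem~\ref{main}.
We write $f\approx g$ to mean that $f\in\cW$ if and only if $g\in\cW$.

\begin{lemma}\label{cancel}
If $q$ is a trivial fibration, then $qf\approx f$ and $fq\approx f$ whenever these composites are defined.
\end{lemma}

\begin{proof}
Let $f\colon X\to Y$, and fix $i\colon A\to B$ in $\cI$.
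In (a) and (b) we have $q\colon Y\to Z$, and in (c) and (d) we have $q\colon Z\to X$.

(a) Suppose $f\in\cW$, and let $(u,v)\colon i\to qf$.
Lift $v$ to a map $v'$ with $v'i=fu$ and $qv'=v$.
If $(h,H)$ is a weak lift of $(u,v')\colon i\to f$, then $(h,q^IH)$ is a weak lift of $(u,v)$.

(b) Suppose $qf\in\cW$, and let $(u,v)\colon i\to f$.
Take a weak lift $(h,K)$ of $(u,qv)\colon i\to qf$.
The square
\[
\begin{tikzcd}[column sep=7em]
A \ar[r,"cfu"] \ar[d,"i"'] & Y^I \ar[d]\\
B \ar[r,"{((fh,v),K)}"'] \ar[ur,dashed,"H"] & (Y\times Y)\times_{Z\times Z}Z^I
\end{tikzcd}
\]
commutes, because $fhi=vi=fu$ and $Ki=cqfu$.
It has a diagonal $H$ by Lemma~\ref{paths}(3), and $(h,H)$ is a weak lift of $(u,v)$.

(c) Suppose $f\in\cW$, and let $(u,v)\colon i\to fq$.
Take a weak lift $(h,H)$ of $(qu,v)\colon i\to f$.
Lift $h$ to a map $h'$ with $h'i=u$ and $qh'=h$.
Then $(h',H)$ is a weak lift of $(u,v)$.

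(d) Suppose $fq\in\cW$, and let $(u,v)\colon i\to f$.
Since $\varnothing\to A$ is a cofibration by (Q4), we can write $u=qu'$.
If $(h,H)$ is a weak lift of $(u',v)\colon i\to fq$, then $(qh,H)$ is a weak lift of $(u,v)$.
\end{proof}

\begin{corollary}\label{homotopic}
If $f\sim g$, then $f\approx g$.
\end{corollary}

\begin{proof}
For a homotopy $H$, Lemmas~\ref{paths}(4) and~\ref{cancel} give $f=d_0H\approx H\approx d_1H=g$.
\end{proof}

\begin{lemma}\label{tfib}
The trivial fibrations are exactly the fibrations that lie in $\cW$.
\end{lemma}

\begin{proof}
A trivial fibration is a fibration, and it lies in $\cW$ because a lift together with the constant homotopy is a weak lift.

Conversely, let $f\colon X\to Y$ be a fibration in $\cW$, and let $(h,H)$ be a weak lift of $(u,v)\colon i\to f$, where $i\in\cI$.
Since $(h,H)i=(u,cfu)=(d_0,f^I)cu$, Lemma~\ref{paths}(2) gives $K\colon B\to X^I$ with $Ki=cu$ and $f^IK=H$.
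Then $d_1Ki=u$ and $fd_1K=d_1H=v$, so $d_1K$ is a lift.
\end{proof}

\begin{proposition}\label{23}
If $f\in\cW$, then $p_f$ is a trivial fibration.
The class $\cW$ has the 2-out-of-3 property.
\end{proposition}

\begin{proof}
By Lemma~\ref{factor}, Lemma~\ref{cancel}, and Corollary~\ref{homotopic}, we have $f\approx fr_f\approx p_f$.
So the first claim follows from Lemma~\ref{tfib}.
For composable $f$ and $g$, the same results now give
\begin{align*}
gf&=p_gs_gf\approx s_gf\approx r_gs_gf=f &&\text{if } g\in\cW,\\
gf&\approx gfr_f\approx gp_f\approx g &&\text{if } f\in\cW.
\end{align*}
These two lines contain all three cases of 2-out-of-3.
\end{proof}

\begin{lemma}\label{tcof}
The trivial cofibrations are exactly the cofibrations that lie in $\cW$.
\end{lemma}

\begin{proof}
Let $j\colon X\to Y$ be a trivial cofibration, and so in particular a cofibration.
Lifting it against the fibration $p_j$ gives $l\colon Y\to N_j$ with $lj=s_j$ and $p_jl=\id_Y$.
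By \eqref{weak}, any square $(u,v)\colon i\to j$ has the weak lift $lv$.
Hence $j\in\cW$.

Conversely, factor a cofibration $f\in\cW$ as $pj$, with $j$ a trivial cofibration and $p$ a fibration.
Then $p\in\cW$ by Proposition~\ref{23}, so $p$ is a trivial fibration by Lemma~\ref{tfib}.
By the retract argument, $f$ is a retract of $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{tfib} and~\ref{tcof}, the two weak factorization systems give the lifting and factorization axioms.
They also show that cofibrations and fibrations are closed under retracts.
The 2-out-of-3 axiom is Proposition~\ref{23}.
Finally, suppose that $(a,b)\colon f\to g$ has a retraction $(a',b')$ and that $g\in\cW$.
Given $(u,v)\colon i\to f$ with $i\in\cI$, take a weak lift $(h,H)$ of $(au,bv)$.
Then $(a'h,(b')^IH)$ is a weak lift of $(u,v)$, so $\cW$ is closed under retracts.
\end{proof}

\subsection*{Weak equivalences and homotopy groups}

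A Q-structure is called \emph{good} in \cite{EK} if it satisfies two further axioms, (Q7) and (Q8).
In this subsection we assume only the following part of (Q8): for each $n\geq1$, the object $\bd I^n$ is a pushout of $i_{n-1}$ along $\bd I^{n-1}\to*$.
The resulting base point $o\colon *\to\bd I^n$ is a cofibration.

Given a point $x\colon*\to X$, we also write $x$ for the constant maps through it.
Let $\pi_n(X,x)$ be the set of maps $I^n\to X$ that restrict to $x$ on $\bd I^n$, modulo homotopy relative to $i_n$.
This is an equivalence relation, by \cite[Corollary 1.2.6]{Hov} applied to the model category of objects under $\bd I^n$.
By the pushout, $\pi_n(X,x)$ is also the set of maps $\bd I^{n+1}\to X$ sending $o$ to $x$, modulo homotopy relative to $o$.
The following is the last assertion of \cite[Theorem 3.12]{EK}.

\begin{theorem}\label{groups}
Suppose that $X$ has a point.
Then $f\colon X\to Y$ is a weak equivalence if and only if $\pi_n(X,x)\to\pi_n(Y,fx)$ is bijective for all $n\geq0$ and all points $x$.
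\end{theorem}

\begin{proof}
A trivial fibration induces surjections by lifting, and injections by Lemma~\ref{paths}(3).
If $f\in\cW$, then $p_f$ and $r_f$ are trivial fibrations.
So the section $s_f$ of $r_f$ induces bijections, and hence so does $f=p_fs_f$.

For the converse, let $(u,v)\colon i_n\to f$.
We first find a point $x$ and a homotopy $G\colon x\sim u$.
If $n=0$, any point will do, so suppose $n\geq1$ and put $x=uo$.
The map $I^n\to*$ has the section $j_{n-1}\cdots j_0\in\cW$, so it is a trivial fibration.
By Lemma~\ref{paths}(3), the identity of $I^n$ is homotopic to a constant map relative to the cofibration $i_no$.
Hence $fu=vi_n$ represents the constant class in $\pi_{n-1}(Y,fx)$, and injectivity gives $G$.

By Lemma~\ref{paths}(4), there is $G'\colon I^n\to Y^I$ with $G'i_n=f^IG$ and $d_1G'=v$.
Surjectivity on $\pi_n$ gives a weak lift $l\colon I^n\to N_f$ of the square $(x,d_0G')\colon i_n\to f$.
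Lemma~\ref{paths}(2), applied to $p_f$, then gives $L\colon I^n\to (N_f)^I$ with $Li_n=(s_f)^IG$, $d_0L=l$, and $(p_f)^IL=G'$.
By \eqref{weak}, the map $d_1L$ is a weak lift of $(u,v)$.
\end{proof}

\section{Example: the category of locales}\label{sec:loc}

The longest computation in the treatment of locales in \cite[\S6]{EK} is the verification of (S3), which Theorem~\ref{main} no longer requires.
In this section, we check the remaining axioms.

Write $\cO X$ for the frame of a locale $X$, and $e^*$ for the frame homomorphism of a map $e$.
We use the following standard facts.
\begin{itemize}
\item The category $\Loc$ is bicomplete, and its colimits are given by limits of frames, computed in sets.
Products distribute over coproducts \cite[\S I.5]{JT}.
\item The functor $\Omega\colon\Top\to\Loc$ preserves the terminal object, has a right adjoint $\pt$, and is fully faithful on Hausdorff spaces \cite[\S II.1]{Joh}.
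\item For compact Hausdorff spaces $K$ and $L$, the locale $\Omega K$ is exponentiable and $\Omega(K\times L)\cong\Omega K\times\Omega L$ \cite[VII.4.11 and II.2.13]{Joh}.
\end{itemize}

Let $\iota$ be the restriction of $\Omega$ to $\Box$.
These facts give (S1), (Q2), and (Q5).
In $\Top$ we have $i_n\pp i_m\cong i_{n+m}$ and $i_n\pp j_m\cong j_{n+m}$, and the maps $j_n$ and $\varnothing\to\bd I^n$ are finite relative cell complexes.
Since $\Omega$ preserves the products and colimits involved, we obtain (Q3), (Q4), and $\cell(\cJ)\subseteq\cell(\cI)$.
Axiom (Q6) thus follows from the next lemma.
The idea of collapsing $X_0$ in its proof is taken from \cite[Proposition 6.9]{EK}.

\begin{lemma}
If $K$ is compact Hausdorff, then $\Omega K$ is small relative to $\cell(\cI)$.
\end{lemma}

\begin{proof}
A map $e\colon A\to B$ is a closed inclusion with complement $U\in\cO B$ if $e^*U=0$ and $e^*$ maps $\{V\mid V\geq U\}$ bijectively onto $\cO A$.
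Such a map is monic, and a map $g$ into $B$ factors through it exactly when $g^*U=0$.
The maps $i_n$ are closed inclusions, and so are composites and coproducts of closed inclusions.
The pushout of $e$ along $A\to A'$ is a closed inclusion with complement $(U,0)\in\cO B\times_{\cO A}\cO A'$.
This complement pulls back to $U$, so the pushout square is also a pullback.
For a transfinite sequence of closed inclusions, the complement of $X_0$ in $X_\alpha$ is the largest open restricting to $0$ on $X_0$.
Since the restriction maps are surjective, these opens form a compatible family, which exhibits $X_0$ as closed in the colimit.
Thus every map in $\cell(\cI)$ is a closed inclusion.

Now let $X$ be the colimit of a continuous sequence $(X_\alpha)_{\alpha<\lambda}$ of maps in $\cell(\cI)$, where $\lambda$ is a limit ordinal, and let $g\colon\Omega K\to X$.
Pushing out along $X_0\to *$ gives locales $Y_\alpha$ and $Y$ that are built from a point by attaching cells.
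A topological space built in this way is Hausdorff: any two points are separated by a bump function on a cell, which extends over the later cells by Tietze's theorem.
By induction on cells, all attaching maps therefore come from $\Top$, and $(Y_\alpha)$ is the image under $\Omega$ of a sequence of topological cell complexes.
A map from a compact space to the colimit of such a sequence factors through some stage \cite[Proposition 2.4.2 and Lemma 2.4.5]{Hov}.
So $\Omega K\to X\to Y$ factors through some $Y_\alpha$.
As $Y_\alpha\to Y$ is a pushout of the closed inclusion $X_\alpha\to X$, we have $X_\alpha=X\times_YY_\alpha$.
Hence $g$ factors through $X_\alpha$, and does so uniquely.
\end{proof}

\begin{theorem}[{\cite[\S6]{EK}}]
The category $\Loc$ has a model structure with cofibrations $\cof(\cI)$, in which $f$ is a fibration or a weak equivalence exactly when $\pt f$ is a Serre fibration or a weak homotopy equivalence, respectively.
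\end{theorem}

\begin{proof}
Theorem~\ref{main} gives the model structure.
Since $\Omega$ is left adjoint to $\pt$ and preserves products of cubes and their boundaries, lifts and weak lifts for $f$ correspond to those for $\pt f$.
In $\Top$, the class $\cW$ consists of the weak homotopy equivalences.
This is Theorem~\ref{groups} for maps with nonempty domain, and lifting against $i_0$ settles the empty case.
\end{proof}

\end{document}
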